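# A short proof that the geometric nerve of a braided monoidal category is its classifying space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasco, Cegarra and Garzón proved that the geometric nerve of a braided monoidal category has the homotopy type of its classifying space. Their proof develops a homotopy theory of lax diagrams of bicategories. We give a short direct proof. The trivializations of 3-cocycles form a contractible "universal bundle" over the geometric nerve, and the theorem then follows from Quillen's Theorem A. The same construction, with Theorem B, identifies the loop space.

## 1. Introduction

Let $(M,\otimes,I,c)$ be a small braided monoidal category. It has a classifying space $B(M,\otimes,c)$, defined by an iterated bar construction. It also has a geometric nerve $Z=Z^3(M,\otimes,c)$, a simplicial set proposed by Dolan and Street. Both definitions are recalled in §2.

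**Theorem** (Carrasco–Cegarra–Garzón [5, Theorems 6.11 and 6.10]). *For every small braided monoidal category $M$ there are homotopy equivalences*
$$|Z|\simeq B(M,\otimes,c),\qquad \Omega B(M,\otimes,c)\simeq B(M,\otimes).$$

No strictness or invertibility is assumed. It is classical that $\Omega B(M,\otimes)$ is a group completion of $BM$ [8, §3], so the theorem says that $|Z|$ is a double delooping of $BM$. That some double delooping exists is due to Stasheff and Fiedorowicz; see [5, §1].

**Previous proofs.** The proof in [5] has three stages.

1. It constructs a tricategory of lax diagrams of bicategories, a Grothendieck trihomomorphism and a rectification. With the comparison and homotopy colimit theorems for bicategories of [4], these give a homotopy invariance theorem for lax diagrams.
2. It uses that theorem to compare $B(M,\otimes,c)$ with a simplicial bicategory of 3-cocycles.
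3. It compares the latter with $Z$ by a simplicial homotopy on five families of data, whose verification is left to the reader.

Cegarra and Heredia [6] extended the theorem to tricategories, building on the machinery of [5]. Ara and Maltsiniotis [1] proved the analogous comparison for strict $n$-categories, which applies to $M$ only when $M$ is strict and its braiding is the identity. The analogue for monoidal categories is due to Bullejos and Cegarra [3].

**What is new.** The contribution is the proof. To each $n$-simplex $\lambda$ of $Z$ we attach an ordinary category $T(\lambda)$ of trivializations, and we prove three things.

- Each $T(\lambda)$ is homotopy equivalent to $M^n$ (Proposition 2).
- The simplicial category formed by all the $T(\lambda)$ is contractible (Proposition 3).
- The bar construction of $M$ acts on trivializations (Proposition 4).

These give a category $W$ with two projections, realizing to $|Z|\leftarrow BW\to B(M,\otimes,c)$, both with contractible fibres. The proof needs no tricategories, no rectification, no bicategory of cocycles and no comparison between nerves of bicategories. It uses no theorem of [4], [5] or [6]. The cocycle condition enters through one short computation, Lemma 1.

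Some formulas have ancestors in [5]. Up to the order of tensor factors, trivializations are the 1-cells from $\lambda$ to the trivial cocycle considered there. The extension in Proposition 2 adapts the inductive construction in the proof of [5, Theorem 6.9]. The contraction in Proposition 3 adapts a special case of the homotopy in stage 3. The two projections follow the pattern of Quillen's proof of Theorem A, and of the classical recognition of a classifying space by a contractible principal bundle.

## 2. Definitions and standard facts

### Notation

Juxtaposition denotes $\otimes$, and $\circ$ denotes composition. We omit identity tensor factors, so a morphism acts on the subword that is its source.

By Mac Lane's coherence theorem we also omit brackets and the associativity and unit constraints. In particular, a canonical unit isomorphism is called an identity. When a word defines an object, it means the left-bracketed product of those of its letters that differ from $I$, the empty product being $I$. With this convention the normalization conditions below hold exactly, even when $M$ is not strict.

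We use one fact about braids.

**(Br)** A composite of braidings $c$ (without inverses) in which no two tensor factors cross twice depends only on the permutation it performs.

Indeed, braidings satisfy the Artin relations [9], and these relations connect any two reduced words for a permutation [10].

### Homotopy theory of categories

A functor is a *weak equivalence* if it induces a homotopy equivalence of classifying spaces. Natural transformations induce homotopies.

A functor $A\to J$ with fibres $A_j$ is *prefibred* if each $\phi:j'\to j$ has a base change functor $\phi^*:A_j\to A_{j'}$ such that arrows $x'\to x$ over $\phi$ correspond naturally to arrows $x'\to\phi^*x$ in $A_{j'}$. An example is the Grothendieck construction $\int C\to J$ of a pseudofunctor $C:J^{\mathrm{op}}\to\mathbf{Cat}$. We use three classical results.

**(H1)** A prefibred functor with contractible fibres is a weak equivalence [11, §1, Theorem A and its corollary]. More generally, a functor over $J$ between prefibred categories is a weak equivalence if it is one on each fibre [12, Corollary 3.3.1].

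**(H2)** If all base change functors of a prefibred functor $A\to J$ are weak equivalences, then $BA_j$ is equivalent to the homotopy fibre of $BA\to BJ$ over $j$ [11, §1, Theorem B and its corollary].

**(H3)** For a simplicial category $C:\Delta^{\mathrm{op}}\to\mathbf{Cat}$, the space $B\int C$ is naturally equivalent to the realization of the bisimplicial set $(n,q)\mapsto N_qC_n$, where $N$ is the nerve ([12, Theorem 1.2], [2, XII.4.3]). In particular, $B\int K\simeq|K|$ for a simplicial set $K$. Also, $C\to C'$ induces a weak equivalence $\int C\to\int C'$ if each map of simplicial sets $N_qC\to N_qC'$ is a weak equivalence [7, IV.1.7].

### The geometric nerve

Indices $i\le j\le k\le l\le m$ range over $[n]$. An $n$-simplex $\lambda$ of $Z$, called a *cocycle*, consists of objects $L_{ijk}$ of $M$ and morphisms
$$\lambda_{ijkl}:L_{jkl}L_{ijl}\to L_{ijk}L_{ikl}.$$
These are normalized: when two indices coincide, $L_{ijk}=I$ and $\lambda_{ijkl}$ is an identity. For an object $P$, put
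$$\lambda^P_{ijkl}=\lambda_{ijkl}\circ c_{L_{jkl},P}\ :\ L_{jkl}\,P\,L_{ijl}\to P\,L_{ijk}L_{ikl},$$
which is natural in $P$. The data must satisfy the cocycle condition
$$\lambda_{ijkl}\circ\lambda_{ijlm}\circ\lambda_{jklm}=\lambda^{L_{ijk}}_{iklm}\circ\lambda_{ijkm}\tag{C}$$
as morphisms $L_{klm}L_{jkm}L_{ijm}\to L_{ijk}L_{ikl}L_{ilm}$. Simplicial operators act by reindexing. This is [5, Definitions 6.6 and 6.7].

### The classifying space

For $u\in M^p$ write $u_{(s,t]}=u_{s+1}\cdots u_t$. The bar construction $M^\bullet$ is the pseudo-simplicial category in which $a:[n]\to[p]$ acts by
$$a^*:M^p\to M^n,\qquad (a^*u)_i=u_{(a(i-1),a(i)]}.$$
By definition, $B(M,\otimes)=B\int M^\bullet$.

Give $M^p$ the componentwise tensor product. The functors $a^*$ are monoidal by means of the *shuffles*
$$\mathrm{sh}:v_{(s,t]}\,u_{(s,t]}\to(vu)_{(s,t]},$$
which apply $c_{v_r,u_{r'}}$ once for each pair $r'<r$.

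Regard each $M^p$ as a bicategory with one object. The Grothendieck construction of this diagram is the bicategory $\mathcal G$ with objects $[p]$, $p\ge0$, and
$$\mathcal G([n],[p])=\Delta([n],[p])\times M^n,\qquad (b,u)\circ(a,x)=(ba,\,(a^*u)\,x).$$
Its unit constraints come from those of $M$. Its associativity constraint at $(d,w),(b,u),(a,x)$ is given by the shuffle $(a^*v)(a^*u)\to a^*(vu)$, where $v=b^*w$.

Let $S$ be the Grothendieck construction of the pseudo-simplicial nerve of $\mathcal G$. An object of $S$ is a string of 1-cells
$$y_0\xleftarrow{g_1}y_1\leftarrow\cdots\xleftarrow{g_k}y_k,\qquad k\ge 0.$$
An arrow $(g'_1,\dots,g'_{k'})\to(g_1,\dots,g_k)$ is a monotone map $\theta:[k']\to[k]$ with $y'_i=y_{\theta(i)}$, together with 2-cells $g'_i\Rightarrow g_{\theta(i-1)+1}\circ\cdots\circ g_{\theta(i)}$. By definition [5, Definitions 5.4 and 6.1],
$$B(M,\otimes,c)=BS.$$
Other conventions for brackets and units give an isomorphic category $S$.

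## 3. Trivializations

A *trivialization* $\xi$ of $\lambda\in Z_n$ consists of objects $X_{ij}$ and morphisms, not necessarily invertible,
$$\xi_{ijk}:X_{jk}X_{ij}L_{ijk}\to X_{ik}.$$
These are normalized: $X_{ii}=I$, and $\xi_{ijk}$ is an identity when two indices coincide. Put
$$\alpha_{ijkl}=\lambda^{X_{ij}}_{ijkl},\qquad \mu_{ijkl}=\xi_{ijk}\circ\alpha_{ijkl}\ :\ (X_{jk}L_{jkl})(X_{ij}L_{ijl})\to X_{ik}L_{ikl}.$$
We require
$$\xi_{ijl}\circ\xi_{jkl}=\xi_{ikl}\circ\mu_{ijkl}\tag{T}$$
as morphisms $X_{kl}X_{jk}L_{jkl}X_{ij}L_{ijl}\to X_{il}$. When two indices coincide, $\alpha_{ijkl}$ is an identity and (T) is automatic. Note that $\alpha_{ijkl}$ and $\mu_{ijkl}$ are defined as soon as $\xi$ is given on $[k]$.

A *morphism* $f$ from $\xi$ to $\eta=(Y_{ij},\eta_{ijk})$ is a family $f_{ij}:X_{ij}\to Y_{ij}$ with $f_{ii}=1$ and
$$f_{ik}\circ\xi_{ijk}=\eta_{ijk}\circ f_{jk}\circ f_{ij}.\tag{1}$$
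By naturality of $\lambda^P$, it then satisfies
$$f_{ij}\circ\alpha^\xi_{ijkl}=\alpha^\eta_{ijkl}\circ f_{ij},\qquad f_{ik}\circ\mu^\xi_{ijkl}=\mu^\eta_{ijkl}\circ f_{jk}\circ f_{ij}.\tag{2}$$

This defines a category $T(\lambda)$. Reindexing makes
$$E_n=\coprod_{\lambda\in Z_n}T(\lambda)$$
a simplicial category over $Z$. For example, if $M$ is an abelian group $A$ viewed as a discrete category, then $E\to Z$ is the usual contractible principal $K(A,1)$-bundle over $K(A,2)$.

**Lemma 1.** *Let $i\le j\le k\le l\le m$, and let $\xi$ trivialize the restriction of $\lambda$ to $[l]$. Then*
$$\alpha_{ijkl}\circ\alpha_{ijlm}\circ\lambda_{jklm}=\lambda^{X_{ij}L_{ijk}}_{iklm}\circ\alpha_{ijkm},\tag{3}$$
$$\mu_{ijkl}\circ\alpha_{ijlm}\circ\alpha_{jklm}=\alpha_{iklm}\circ\mu_{ijkm},\tag{4}$$
$$\mu_{ijlm}\circ\mu_{jklm}=\mu_{iklm}\circ\mu_{ijkm}.\tag{5}$$

*Proof.* We first show that, for any objects $P$ and $Q$,
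$$\lambda^P_{ijkl}\circ\lambda^P_{ijlm}\circ\lambda^Q_{jklm}=\lambda^{QPL_{ijk}}_{iklm}\circ\lambda^P_{ijkm}\tag{6}$$
on $L_{klm}\,Q\,L_{jkm}\,P\,L_{ijm}$. Let $\beta=c_{L_{klm}L_{jkm},P}\circ c_{L_{klm},Q}$, which brings $QP$ to the front. By the hexagon identities and naturality of $c$, the left side of (6) is
$$\lambda_{ijkl}\circ\lambda_{ijlm}\circ c_{L_{jkl}L_{jlm},P}\circ\lambda_{jklm}\circ c_{L_{klm},Q}=\lambda_{ijkl}\circ\lambda_{ijlm}\circ\lambda_{jklm}\circ\beta,$$
and the right side is
$$\lambda^{L_{ijk}}_{iklm}\circ\lambda_{ijkm}\circ c_{L_{klm},QP}\circ c_{L_{jkm},P}=\lambda^{L_{ijk}}_{iklm}\circ\lambda_{ijkm}\circ\beta.$$
These agree by (C).

Equation (3) is (6) with $P=X_{ij}$ and $Q=I$.

For (4), take $P=X_{ij}$ and $Q=X_{jk}$, compose (6) with $\xi_{ijk}$, and use the naturality relation
$$\xi_{ijk}\circ\lambda^{X_{jk}X_{ij}L_{ijk}}_{iklm}=\alpha_{iklm}\circ\xi_{ijk}.$$

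For (5), note that $\xi_{jkl}$ and $\alpha_{ijlm}$ act on disjoint subwords. Then (T) and (4) give
$$\begin{aligned}\mu_{ijlm}\circ\mu_{jklm}&=\xi_{ijl}\circ\xi_{jkl}\circ\alpha_{ijlm}\circ\alpha_{jklm}\\&=\xi_{ikl}\circ\mu_{ijkl}\circ\alpha_{ijlm}\circ\alpha_{jklm}\\&=\xi_{ikl}\circ\alpha_{iklm}\circ\mu_{ijkm}=\mu_{iklm}\circ\mu_{ijkm}.\qquad\square\end{aligned}$$

**Proposition 2.** *For $\lambda\in Z_n$, the spine functor*
$$T(\lambda)\to M^n,\qquad \xi\mapsto(X_{01},X_{12},\dots,X_{n-1,n}),$$
*is a weak equivalence.*

*Proof.* For $n=0$ both categories are terminal. Let $n\ge1$ and $r=n-1$. By induction it suffices to show that
$$R:T(\lambda)\to T(\lambda|_{[r]})\times M,\qquad \xi\mapsto(\xi|_{[r]},X_{rn}),$$
is a weak equivalence.

Given $(\xi,P)$ in the target, extend $\xi$ to $[n]$ by
$$X_{in}=P\,X_{ir}L_{irn},\qquad \xi_{ijn}=1_P\otimes\mu_{ijrn}\qquad(i\le j\le r).$$
Condition (T) at $(i,j,k,n)$ is $P$ tensored with (5) at $(i,j,k,r,n)$. Morphisms extend by tensoring, thanks to (2). We obtain a functor $\Phi$ with $R\Phi=1$.

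For $\xi\in T(\lambda)$, define $\varepsilon:\Phi R\xi\to\xi$ to be the identity on $[r]$, with
$$\varepsilon_{in}=\xi_{irn}:X_{rn}X_{ir}L_{irn}\to X_{in}.$$
Condition (1) for $\varepsilon$ at $(i,j,n)$ is (T) for $\xi$ at $(i,j,r,n)$. Naturality of $\varepsilon$ in $\xi$ is (1) at $(i,r,n)$. So $\Phi$ is a homotopy inverse of $R$. $\square$

**Proposition 3.** *For every $q\ge0$, the simplicial set $N_qE$ is contractible.*

*Proof.* An $n$-simplex of $N_qE\times\Delta^1$ consists of a cocycle $\lambda$, a chain $\xi^0\to\cdots\to\xi^q$ in $T(\lambda)$, and a monotone map $t:[n]\to[1]$. From these we construct a new cocycle $\lambda'$ and a chain in $T(\lambda')$.

Call an index $i$ *low* if $t(i)=0$ and *high* otherwise. A bar, as in $ij|kl$, separates low indices from high ones. Let $X$, $\alpha$ and $\mu$ refer to $\xi=\xi^0$, and put
$$L'_{ijk}=\begin{cases}L_{ijk}&j\text{ high},\\ X_{ij}L_{ijk}&ij|k,\\ I&k\text{ low},\end{cases}\qquad\quad \lambda'_{ijkl}=\begin{cases}\lambda_{ijkl}&j\text{ high},\\ \alpha_{ijkl}&ij|kl,\\ \mu_{ijkl}&ijk|l,\\ 1_I&l\text{ low}.\end{cases}$$
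These data are normalized. Condition (C) for $\lambda'$ is (C) for $\lambda$ when $j$ is high, and is trivial when $m$ is low. In the remaining cases $ij|klm$, $ijk|lm$ and $ijkl|m$, it is exactly (3), (4) and (5). So $\lambda'$ is a cocycle.

For a morphism $f:\xi\to\eta$ in $T(\lambda)$, put
$$Y'_{ij}=\begin{cases}Y_{ij}&j\text{ high},\\ I&j\text{ low},\end{cases}\qquad\quad \eta'_{ijk}=\begin{cases}\eta_{ijk}&j\text{ high},\\ \eta_{ijk}\circ f_{ij}&ij|k,\\ 1_I&k\text{ low}.\end{cases}$$
These data are also normalized. Condition (T) for $\eta'$ is (T) for $\eta$ when $j$ is high, and is trivial when $l$ is low. By (2), in case $ij|kl$ it is (T) for $\eta$ precomposed with $f_{ij}$, and in case $ijk|l$ it is (T) for $\eta$ precomposed with $f_{jk}\circ f_{ij}$. So $\eta'\in T(\lambda')$.

Given a further morphism $h:\eta\to\zeta$, define $\zeta'$ using $h\circ f$. Put $h'_{ij}=h_{ij}$ for $j$ high and $h'_{ij}=1_I$ for $j$ low. Then $h':\eta'\to\zeta'$ is a morphism. Indeed, the only new case of (1) is $ij|k$, where it is (1) for $h$ precomposed with $f_{ij}$.

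Applying this to the chain $\xi^0\to\cdots\to\xi^q$ gives a chain in $T(\lambda')$. All the formulas commute with reindexing, so they define a simplicial map $N_qE\times\Delta^1\to N_qE$. It is constant for $t\equiv0$ and is the identity for $t\equiv1$. $\square$

We now let $\mathcal G$ act on trivializations. For $\lambda\in Z_n$ put
$$F_\lambda[p]=\Delta([n],[p])\times T(\lambda).$$
Let $(a,\xi)\in F_\lambda[p]$, and let $(b,u):[p]\to[p']$ be a 1-cell. Write $U_{ij}=u_{(a(i),a(j)]}$, so that $U_{ij}U_{jk}=U_{ik}$. Define $(b,u)\cdot(a,\xi)=(ba,\tilde\xi)$, where
$$\tilde X_{ij}=U_{ij}X_{ij},\qquad \tilde\xi_{ijk}=\xi_{ijk}\circ c_{U_{jk}X_{jk},\,U_{ij}}.\tag{7}$$
On morphisms the action is given by tensoring; this preserves (1) by naturality of $c$.

**Proposition 4.** *This action makes $F_\lambda$ a pseudofunctor $\mathcal G\to\mathbf{Cat}$. The action and its constraints are preserved by the reindexing functors $F_\lambda\to F_{\phi^*\lambda}$, for $\phi$ in $\Delta$, and by the spine $F_\lambda\to\mathcal G([n],-)$.*

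*Proof.* We first check (T) for $\tilde\xi$. Put $P=U_{kl}X_{kl}$ and $Q=X_{jk}L_{jkl}$. By naturality of $c$ and the hexagon identities, its two sides are the two sides of (T) for $\xi$, precomposed respectively with
$$c_{U_{jk}PQ,\,U_{ij}}\circ c_{P,\,U_{jk}}\qquad\text{and}\qquad c_{P,\,U_{ij}U_{jk}}\circ c_{U_{jk}Q,\,U_{ij}}.$$
These morphisms $PU_{jk}QU_{ij}\to U_{ij}U_{jk}PQ$ agree by (Br).

The unit constraint of the action comes from those of $M$. For the associativity constraint, take a second 1-cell $(d,w):[p']\to[p'']$ and put
$$v=b^*w,\qquad V_{ij}=v_{(a(i),a(j)]},\qquad D_{ij}=(vu)_{(a(i),a(j)]}.$$
The constraint has components $\mathrm{sh}_{ij}:V_{ij}U_{ij}X_{ij}\to D_{ij}X_{ij}$. They satisfy (1) because
$$\mathrm{sh}_{ik}\circ c_{U_{jk}X_{jk},\,U_{ij}}\circ c_{V_{jk}U_{jk}X_{jk},\,V_{ij}}=c_{D_{jk}X_{jk},\,D_{ij}}\circ\mathrm{sh}_{jk}\circ\mathrm{sh}_{ij}$$
as morphisms $V_{jk}U_{jk}X_{jk}V_{ij}U_{ij}\to D_{ik}X_{jk}$. To see this, give $u_r$ and $v_r$ height $r$, and give $X_{jk}$ height $\infty$. On either side, every crossing moves a factor to the left of a strictly higher one. So no two factors cross twice, and (Br) applies.

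The pseudofunctor axioms are equalities of morphisms of trivializations, so they can be checked one component $ij$ at a time. In that component, the action and its constraints are those of composition in $\mathcal G$ with the 1-cell $[1]\to[p]$ given by $(a(i),a(j))$ and $X_{ij}$. The axioms therefore hold because $\mathcal G$ is a bicategory.

Taking $j=i+1$ in this description gives the claim about the spine. The claim about reindexing is immediate from the formulas. $\square$

## 4. Proof of the theorem

### The bar construction of an action

For a pseudofunctor $F:\mathcal G\to\mathbf{Cat}$, let $S(F)$ be the Grothendieck construction of the pseudo-simplicial category
$$[k]\mapsto\coprod_{y_0,\dots,y_k}\mathcal G(y_1,y_0)\times\cdots\times\mathcal G(y_k,y_{k-1})\times F(y_k).$$
An object is $(g_1,\dots,g_k;e)$ with $e\in F(y_k)$. An arrow to it from $(g'_1,\dots,g'_{k'};e')$ is an arrow of $S$, with underlying map $\theta$, together with a morphism
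$$e'\to(g_{\theta(k')+1}\circ\cdots\circ g_k)\cdot e.$$
Thus the projection $S(F)\to S$ is prefibred. Its fibres are the categories $F(y_k)$, and its base change functors are actions of 1-cells.

**Lemma 5.** *For every $\lambda\in Z_n$, the category $S(F_\lambda)$ is contractible.*

*Proof.* Put $y=[n]$. By Proposition 4, the spine induces a functor $S(F_\lambda)\to S(\mathcal G(y,-))$ over $\Delta$. It is a weak equivalence by Proposition 2 and (H1).

On $S(\mathcal G(y,-))$ consider the endofunctor
$$(g_1,\dots,g_k;e)\mapsto(g_1,\dots,g_k,e;1_y),$$
which extends $\theta$ by $k'+1\mapsto k+1$. The inclusions of $[k]$ and of the last vertex in $[k+1]$, together with the unit constraints, give natural transformations
$$(g_1,\dots,g_k;e)\longrightarrow(g_1,\dots,g_k,e;1_y)\longleftarrow(\ ;1_y).$$
Here $(\ ;1_y)$ lies over the string of length $0$ at $y$. So the identity is homotopic to a constant map. $\square$

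### The two projections

For a simplicial subset $K\subseteq Z$, let $E_K\subseteq E$ be the part of $E$ over $K$, and put
$$H_K[p]=\int(\Delta^p\times E_K).$$
The objects of $H_K[p]$ are pairs $(\lambda,e)$, with $\lambda$ a simplex of $K$ and $e\in F_\lambda[p]$. Since the action commutes with reindexing, $H_K$ is a pseudofunctor $\mathcal G\to\mathbf{Cat}$.

Let $W_K=S(H_K)$. An object of $W_K$ is a simplex $\lambda$ of $K$ together with an object $z$ of $S(F_\lambda)$. An arrow $(\lambda',z')\to(\lambda,z)$ is a map $\phi$ in $\Delta$ with $\lambda'=\phi^*\lambda$, together with an arrow $z'\to\phi^*z$ in $S(F_{\lambda'})$. We therefore have two prefibred projections
$$\int K\ \xleftarrow{\ \pi_K\ }\ W_K\ \xrightarrow{\ \rho_K\ }\ S.$$
The fibres of $\pi_K$ are the categories $S(F_\lambda)$, and those of $\rho_K$ are the categories $H_K[p]$. By Lemma 5, (H1) and (H3),
$$BW_K\simeq|K|\qquad\text{for every }K.\tag{8}$$

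### The first equivalence

Take $K=Z$. By Proposition 3, each simplicial set $N_q(\Delta^p\times E)=\Delta^p\times N_qE$ is contractible. By (H3), each $H_Z[p]$ is contractible. So $\rho_Z$ is a weak equivalence by (H1), and
$$|Z|\simeq BW_Z\simeq BS=B(M,\otimes,c).$$

### The loop space

Take $K=*$, the base point of $Z$, whose simplices are the trivial cocycles. Then $W_*$ is contractible by (8).

A 1-cell $s:[0]\to[p]$ of $\mathcal G$ is just a vertex of $\Delta^p$. It acts on $H_*$ by the inclusion $\{s\}\times E_*\subseteq\Delta^p\times E_*$, which induces a weak equivalence by (H3). For any 1-cell $g:[p]\to[p']$, both $s$ and $g\circ s$ are vertices, so $g$ also acts by a weak equivalence. Applying (H2) to $\rho_*$ gives
$$\Omega BS\simeq BH_*[0]=B\int E_*.$$

Finally, define $M^n\to(E_*)_n$ by sending $u$ to
$$X_{ij}=u_{(i,j]},\qquad \xi_{ijk}=c_{X_{jk},X_{ij}}.$$
This is (7) applied to the trivialization consisting of unit objects and identities. These functors commute with simplicial operators up to the associativity and unit constraints of $M$, so they induce a functor $\int M^\bullet\to\int E_*$ over $\Delta$. On each fibre it is a section of the spine, hence a weak equivalence by Proposition 2. By (H1),
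$$B(M,\otimes)=B\int M^\bullet\simeq B\int E_*\simeq\Omega B(M,\otimes,c).\qquad\blacksquare$$
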